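\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{note}[definition]{Note}
\newtheorem{problem}[definition]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\it #1:} }{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\A{{\mathcal A}_q}
\def\T{\boxtimes_q}

\begin{document}

\title{\bf The $q$-tetrahedron algebra and its modules\\ for an arbitrary parameter $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ito and Terwilliger matched the finite dimensional irreducible modules for the $q$-tetrahedron algebra $\T$ with certain irreducible modules for the positive part $\A$ of $U_q(\widehat{\mathfrak{sl}}_2)$. They assumed that the field is algebraically closed and that $q$ is not a root of 1. We extend their theorem in two directions, over any field. First, with eigenspaces replaced by gradings, we obtain the bijection for every diameter and every $q$ with $q^4\ne1$. Second, let $\ell\le\infty$ denote the order of $q^2$. We show that restriction to $\A$ is fully faithful on a class of $\T$-modules that contains all modules of dimension less than $\ell$ and, for $\ell=\infty$, all modules with locally finite generators. We describe the image. Both the condition $q^4\ne1$ and the bound $\ell$ are sharp. For finite $\ell$ we show that $\T$ maps onto the $\ell\times\ell$ matrices over the group algebra of a free group of rank two, so that classifying all its irreducible modules is a wild problem.
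\end{abstract}

\section{Introduction}

In \cite{HT} Hartwig and Terwilliger presented the three-point $\mathfrak{sl}_2$ loop algebra using generators indexed by the edges of a tetrahedron. In \cite{Ha} Hartwig showed that its finite dimensional irreducible modules are governed by an Onsager subalgebra. In \cite{IT} Ito and Terwilliger defined a quantum analog $\T$. Here the part of the Onsager algebra is played by the algebra $\A$, which has two generators subject to the $q$-Serre relations. Assume for the moment that the field is algebraically closed and $q$ is not a root of 1. The main result of \cite{IT} says that restriction is a bijection, on isomorphism classes, from the finite dimensional irreducible $\T$-modules of type 1 to the NonNil finite dimensional irreducible $\A$-modules of type $(1,1)$. The latter modules are studied in \cite{NN}.

In \cite{Miki} Miki compared $\T$ with the $U_q(\mathfrak{sl}_2)$ loop algebra, which lies between $\A$ and $\T$. He extended the correspondence with that algebra to finite dimensional modules that need not be irreducible. In \cite{IRT} Ito, Rosengren and Terwilliger described the evaluation modules. In \cite{Yang} Yang obtained the bijection for another intermediate algebra $\square_q$. These results concern finite dimensional modules with $q$ not a root of 1. At roots of 1, Baseilhac, Gainutdinov and Vu \cite{BGV} studied cyclic tridiagonal pairs, but we know of no earlier version of the correspondence in that case.

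\medskip\noindent
In this paper we determine how far the theorem of \cite{IT} extends. At a root of 1 the eigenvalues $q^d,q^{d-2},\ldots,q^{-d}$ may repeat, so we work with gradings in place of eigenspaces. This leads to the {\it flagged} $\T$-modules and the {\it tridiagonal} $\A$-modules. For any field and any $q$ with $q^4\ne1$, we show that restriction is a bijection between
\begin{enumerate}
\item the irreducible flagged $\T$-modules, up to isomorphism;
\item the irreducible tridiagonal $\A$-modules, up to isomorphism.
\end{enumerate}
Under the hypotheses of \cite{IT} these are the two sets considered there. Over an infinite field, every diameter $d$ occurs.

Next we drop irreducibility and finite dimension. Let $\ell$ denote the order of $q^2$. We show that restriction to $\A$ is fully faithful on the {\it regular} $\T$-modules, and we find the image. Every module of dimension less than $\ell$ is regular. For $\ell=\infty$, so is every module on which the generators are locally finite. The finite dimensional case with $\ell=\infty$ is close to Miki's work; we restrict to a smaller algebra and allow any field.

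Finally we show that the unrestricted statement is false. For every $\ell$, finite or not, some irreducible $\T$-module of dimension $\ell$ has a decomposable restriction. For finite $\ell$, the irreducible $\T$-modules lying over the multiples of a single irreducible $\A$-module contain a copy of the irreducible representations of a free group of rank two. We do not classify all irreducible $\T$-modules at a root of 1; by this result, such a classification would include the irreducible pairs of invertible matrices up to simultaneous conjugation.

\medskip\noindent
The use of four opposite flags comes from \cite{TD,IT}; see \cite{FN} for related linear algebra. Other borrowed ideas are credited where they occur. Sections 2 and 3 contain definitions, and Section 4 states the main results. Section 5 contains some linear algebra. In Sections 6--8 we obtain the bijection, and in Sections 9--11 we treat the regular modules. In Section 12 we map $\T$ onto the quantum torus. Section 13 contains the counterexamples, and Section 14 some open problems.

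\medskip\noindent
We work over an arbitrary field $\K$, with a fixed nonzero $q\in\K$ such that $q^2\ne1$. We let $\ell\in\{2,3,\ldots,\infty\}$ denote the multiplicative order of $q^2$. Thus $q^4\neq1$ means $\ell\ge3$.

\section{The algebras $\T$ and $\A$}

In this section we recall the two algebras. For elements $A,B$ of a $\K$-algebra, put
\begin{align*}
\Omega(A,B)&=qAB-q^{-1}BA-(q-q^{-1})1,\\
\Sigma(A,B)&=A^3B-[3]_qA^2BA+[3]_qABA^2-BA^3,
\end{align*}
where $[3]_q=q^2+1+q^{-2}$. We write $A\to B$ whenever $\Omega(A,B)=0$.

\begin{definition}\label{def:T}\rm \cite[Definition 6.1]{IT}
The $\K$-algebra $\T$ has generators $x_{ij}$, where $i,j\in\Z_4$ and $j-i\in\{1,2\}$. The relations are
\begin{enumerate}
\item $x_{i,i+2}\,x_{i+2,i}=1$;
\item $x_{hi}\to x_{ij}$ whenever $(i-h,j-i)$ is $(1,1)$, $(1,2)$ or $(2,1)$;
\item $\Sigma(x_{i,i+1},x_{i+2,i+3})=0$.
\end{enumerate}
We call the generators $x_{i,i+1}$ the {\it sides}.
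\end{definition}

\noindent Among the relations (ii) are the two cycles
\begin{gather}
x_{01}\to x_{13}\to x_{30}\to x_{02}\to x_{23}\to x_{31}\to x_{12}\to x_{20}\to x_{01},\label{eq:eight}\\
x_{01}\to x_{12}\to x_{20}\to x_{01}.\label{eq:three}
\end{gather}

\begin{definition}\rm \cite[Definition 9.1]{IT}
The $\K$-algebra $\A$ has generators $x,y$ and relations $\Sigma(x,y)=\Sigma(y,x)=0$. The {\it restriction} of a $\T$-module is the $\A$-module on which $x,y$ act as $x_{01},x_{23}$.
\end{definition}

\noindent Let $V$ be a module for either algebra, and let $\epsilon$ be a module endomorphism of $V$ with $\epsilon^2=I$. Multiplying each generator by $\epsilon$ gives another module, which we call the {\it twist} of $V$ by $\epsilon$.

\section{Gradings and flags}

In this section $V$ is a vector space, possibly of infinite dimension.

Fix a parity $p\in\{0,1\}$, and let $n$ range over the integers congruent to $p$ modulo 2. A {\it grading} $X$ of $V$ is a direct sum decomposition $V=\bigoplus X_n$; zero summands are allowed. Let $q^X$ denote the linear map that acts on $X_n$ as $q^n$. A {\it flag} $F$ on $V$ is a family of subspaces $F(n)\supseteq F(n+2)$ with union $V$. Unless we say otherwise, gradings and flags on the same space have the same parity. A grading $X$ gives two flags
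\[
X^+(n)=\sum_{m\ge n}X_m,\qquad\qquad X^-(n)=\sum_{m\le-n}X_m .
\]
We call flags $F,G$ {\it opposite} whenever $V=F(n)\oplus G(2-n)$ for all $n$.

\begin{lemma}\label{lem:opp}
Flags $F,G$ are opposite if and only if $F=X^+$ and $G=X^-$ for some grading $X$. In this case $X_n=F(n)\cap G(-n)$. We denote this grading by $[F,G]$.
\end{lemma}
\begin{proof}
Assume that $F,G$ are opposite and put $X_n=F(n)\cap G(-n)$. Intersecting $V=F(n+2)\oplus G(-n)$ with $F(n)$ gives $F(n)=F(n+2)\oplus X_n$. So the sum of the $X_n$ is direct. Given $v\in F(n)$, choose $m\le-n$ with $v\in G(m)$. Subtracting in turn components in $X_n,X_{n+2},\ldots,X_{-m}$, we arrive in $F(2-m)\cap G(m)=0$. Hence $F=X^+$, and by symmetry $G=X^-$. The rest is clear.
\end{proof}

\begin{lemma}\label{lem:count}
Assume that $V$ has finite dimension.
\begin{enumerate}
\item Let $X,Y$ be gradings such that $X^\sigma(n)\cap Y^\tau(2-n)=0$ for all $n$ and all signs $\sigma,\tau$. Then the four flags $X^\pm,Y^\pm$ are mutually opposite.
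\item Let $F_i$ $(i\in\Z_4)$ be mutually opposite flags. Then for $i\ne j$ the dimension of $[F_i,F_j]_n$ is independent of $i,j$, and is unchanged by $n\mapsto-n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each of $\dim X^\sigma(n)+\dim Y^\tau(2-n)$ and $\dim X^{-\sigma}(2-n)+\dim Y^{-\tau}(n)$ is at most $\dim V$. Their sum is $2\dim V$, so both equal $\dim V$.

(ii) We have $\dim F_i(n)=\dim V-\dim F_k(2-n)$ for every $k\ne i$, so $\dim F_i(n)$ is independent of $i$. Also $[F_i,F_j]_n=[F_j,F_i]_{-n}$.
\end{proof}

We call a linear map $B$ {\it Hessenberg} on a flag $F$ whenever $BF(n)\subseteq F(n-2)$ for all $n$. We call $B$ {\it tridiagonal} on a grading $X$ whenever $BX_n\subseteq X_{n-2}+X_n+X_{n+2}$ for all $n$. This holds if and only if $B$ is Hessenberg on both $X^+$ and $X^-$.

We call $X$ {\it short} whenever $X_n=0$ for $|n|>\ell-2$. For $\ell=\infty$ every grading is short. If $m\equiv n\pmod 2$ and $|m-n|<2\ell$, then $q^m=q^n$ forces $m=n$. So for a short grading,
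\begin{equation}\label{eq:short}
X_n=\ker(q^X-q^nI)\qquad\qquad(|n|\le\ell).
\end{equation}

\section{The main results}

We begin with the irreducible modules.

\begin{definition}\rm
A finite dimensional $\T$-module is {\it flagged} whenever it has mutually opposite flags $F_i$ $(i\in\Z_4)$ such that each generator $x_{ij}$ acts as $q^{[F_i,F_j]}$, and each side is Hessenberg on each $F_k$.
\end{definition}

\begin{definition}\label{def:tri}\rm
A finite dimensional $\A$-module is {\it tridiagonal} of {\it diameter} $d$ whenever it has gradings $X,Y$ such that
\begin{enumerate}
\item $x$ acts as $q^X$ and $y$ acts as $q^Y$;
\item $y$ is tridiagonal on $X$ and $x$ is tridiagonal on $Y$;
\item $X_n$ and $Y_n$ are zero for $|n|>d$ and nonzero for $n=\pm d$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:down}
Assume $q^4\ne1$. The restriction of an irreducible flagged $\T$-module is irreducible and tridiagonal.
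\end{theorem}

\begin{theorem}\label{thm:up}
Assume $q^4\ne1$. Every irreducible tridiagonal $\A$-module is the restriction of exactly one flagged $\T$-module, and this $\T$-module is irreducible.
\end{theorem}

\begin{remark}\rm
Together these theorems give the bijection stated in the Introduction. Suppose that $\K$ is algebraically closed and $\ell=\infty$. Then the irreducible flagged modules are the finite dimensional irreducible modules of type 1, by \cite[Sections 14, 16]{IT}. The irreducible tridiagonal modules are the NonNil finite dimensional irreducible modules of type $(1,1)$, by \cite[Section 10 and Lemma 11.1]{IT}. So in this case we recover \cite[Theorems 10.3, 10.4]{IT}.
\end{remark}

\noindent We turn to modules of any dimension. A linear map $A$ is {\it locally finite} whenever each vector lies in a finite dimensional $A$-invariant subspace. Its {\it spectrum} is its set of eigenvalues in the algebraic closure $\overline\K$.

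\begin{definition}\rm
A linear map is {\it regular} whenever it is locally finite and invertible and, in case $\ell<\infty$, its spectrum contains no coset of the group $\langle q^2\rangle$. A $\T$-module is {\it regular} whenever each generator is regular on it. It is {\it standard} whenever the generators act as $q^Z$ for short gradings $Z$ of a common parity. An $\A$-module is {\it balanced} whenever $x=q^X$ and $y=q^Y$ for short gradings $X,Y$ such that $X^\pm,Y^\pm$ are mutually opposite.
\end{definition}

\begin{note}\label{note:reg}\rm
We prove the following in Section 9. Every $\T$-module of dimension less than $\ell$ is regular. For $\ell=\infty$, a $\T$-module is regular if and only if its generators are locally finite. For $\ell<\infty$, it is regular if and only if $x_{01}$ is regular.
\end{note}

\begin{theorem}\label{thm:reg}
The following hold for every $\ell$.
\begin{enumerate}
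\item Every regular $\T$-module is a direct sum of twists of standard modules.
\item An $\A$-module is the restriction of a standard $\T$-module if and only if it is balanced. In this case it is the restriction of no other $\T$-module.
\item Every $\A$-module homomorphism between regular $\T$-modules is a $\T$-module homomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fd}
Let $V$ be a finite dimensional $\A$-module on which $x$ is regular. Then $V$ is the restriction of a $\T$-module if and only if both of the following hold.
\begin{enumerate}
\item For each composition factor of $V$ there exist $\varepsilon\in\{1,-1\}$ and $d\le\ell-2$ such that both $x$ and $y$ have spectrum $\{\varepsilon q^{d-2n}\,|\,0\le n\le d\}$ on this factor.
\item The maps $x,y$ have the same unipotent part $u$ on $V$, and $u^2=I$.
\end{enumerate}
In this case the $\T$-module is unique, and it has the same submodules as $V$.
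\end{theorem}

\noindent Unless $\K$ has characteristic 2, condition (ii) just says that $x,y$ are diagonalizable. For $\ell=\infty$ the hypothesis on $x$ follows from either side of the equivalence, so the theorem accounts for all finite dimensional $\T$-modules. Our last theorem shows that the hypotheses above are needed.

\begin{theorem}\label{thm:sharp}
The following hold.
\begin{enumerate}
\item For every $\ell\le\infty$ there is an irreducible $\T$-module of dimension $\ell$ whose restriction is decomposable. For $\ell<\infty$ it can be chosen so that $x_{ij}^\ell=I$ for every generator.
\item Assume $\ell<\infty$, and let $\Gamma$ be the free group of rank two. There is a surjective algebra homomorphism $\pi:\T\to{\rm Mat}_\ell(\K\Gamma)$ such that $\pi(x_{01}),\pi(x_{23})$ generate ${\rm Mat}_\ell(\K)$. These two matrices make $\K^\ell$ an irreducible tridiagonal $\A$-module of diameter $\ell-1$.
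\item If $q^2=-1$, then some irreducible flagged $\T$-module has a reducible restriction.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
By (ii), the functor $N\mapsto\K^\ell\otimes N$ from $\K\Gamma$-modules to $\T$-modules is fully faithful and preserves irreducibility. The restriction of $\K^\ell\otimes N$ depends only on $\dim N$. In particular the word ``flagged'' cannot be removed from Theorem \ref{thm:up}, and the uniqueness in Theorem \ref{thm:fd} fails for $d=\ell-1$.
\end{remark}

\section{Some linear algebra}

In this section we relate the defining relations to gradings. Let $A,B$ be linear maps on $V$ and let $0\ne\theta\in\K$. As in \cite[Section 11]{IT}, direct expansion gives
\begin{align}
\Omega(A,B)v&=q(A-q^{-2}\theta I)(B-\theta^{-1}I)v&&\text{if }Av=\theta v,\label{eq:w1}\\
\Omega(A,B)v&=-q^{-1}(B-q^2\theta I)(A-\theta^{-1}I)v&&\text{if }Bv=\theta v,\label{eq:w2}\\
\Sigma(A,B)v&=(A-q^2\theta I)(A-\theta I)(A-q^{-2}\theta I)Bv&&\text{if }Av=\theta v.\label{eq:s}
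\end{align}

\begin{lemma}\label{lem:weyl}
Let $X,Y$ be gradings with $X^-=Y^+$, and put $A=q^X$, $B=q^Y$. If $B$ is Hessenberg on $X^+$, or $A$ is Hessenberg on $Y^-$, then $A\to B$.
\end{lemma}
\begin{proof}
We have $X_n=X^+(n)\cap Y^+(-n)$. In the first case $B-q^{-n}I$ maps this space into $X^+(n-2)\cap Y^+(2-n)=X_{n-2}$, and (\ref{eq:w1}) applies. In the second case $A-q^{-n}I$ maps $Y_n=X^-(n)\cap Y^-(-n)$ into $X^-(n+2)\cap Y^-(-n-2)=Y_{n+2}$, and (\ref{eq:w2}) applies.
\end{proof}

\begin{proposition}\label{prop:build}
Let $F_i$ $(i\in\Z_4)$ be mutually opposite flags on $V$, and put $x_{ij}=q^{[F_i,F_j]}$. If each $x_{i,i+1}$ is Hessenberg on each $F_k$, then the $x_{ij}$ make $V$ a $\T$-module.
\end{proposition}
\begin{proof}
Relation (i) of Definition \ref{def:T} holds since $[F_i,F_j]_n=[F_j,F_i]_{-n}$. Each relation (ii) involves a side, so it follows from Lemma \ref{lem:weyl}. The map $x_{i+2,i+3}$ is tridiagonal on $[F_i,F_{i+1}]$, so (iii) follows from (\ref{eq:s}).
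\end{proof}

\noindent For short gradings there is a converse.

\begin{lemma}\label{lem:conv}
Let $X$ be a short grading, let $A=q^X$, and let $B$ be a linear map.
\begin{enumerate}
\item If $A\to B$, then $(B-q^{-n}I)X_n\subseteq X_{n-2}$ for all $n$.
\item If $B\to A$, then $(B-q^{-n}I)X_n\subseteq X_{n+2}$ for all $n$.
\item If $\Sigma(A,B)=0$, then $B$ is tridiagonal on $X$.
\item If $A\to B$ and $B=q^Y$ with $Y$ short, then $X^-=Y^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)--(iii), combine (\ref{eq:w1})--(\ref{eq:s}) with (\ref{eq:short}). Consider (iv). By (i), $B$ preserves each $X^-(m)$ and acts on $X^-(m)/X^-(m+2)$ as $q^m$. Since $B$ is diagonalizable, $X^-(n)$ is spanned by eigenvectors of $B$. Each of these lies in $X^-(m)\setminus X^-(m+2)$ for some $m\ge n$, and hence in $Y_m$. So $X^-(n)\subseteq Y^+(n)$. The reverse inclusion follows in the same way from (ii), applied to $Y$.
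\end{proof}

\section{Gradings on irreducible $\A$-modules}

In this section all $\A$-modules have finite dimension. By an {\it $x$-grading} we mean a grading $X$, of either parity, such that $x=\alpha q^X$ for some nonzero scalar $\alpha$, and $y$ is tridiagonal on $X$. We define a {\it $y$-grading} similarly. Shifting all indices of an $x$-grading by an integer gives another $x$-grading. On a nonzero module exactly one shift is {\it centered}, in the sense that the extreme indices of its nonzero components are $\pm d$ for some $d$.

The following lemma uses the split decomposition argument of \cite[Section 4]{ITT}.

\begin{lemma}\label{lem:split}
Let $L$ be an irreducible $\A$-module with a centered $x$-grading $X$ and a centered $y$-grading $Y$. Then $X,Y$ have the same extreme indices, and $X^\pm,Y^\pm$ are mutually opposite.
\end{lemma}
\begin{proof}
Let the extreme indices be $\pm d$ and $\pm d'$. For signs $\sigma,\tau$ and $c\equiv d+d'\pmod2$, put
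\[
N_c=\sum_nX^\sigma(n)\cap Y^\tau(c-n).
\]
Modulo a scalar, $x$ maps term $n$ into term $n+2$, and $y$ maps term $n$ into term $n-2$. So $N_c$ is a submodule. A nonzero term has $c-n\le d'$, so $N_c\subseteq X^\sigma(c-d')$.

For $c=d-d'$ the term $n=d$ is nonzero, so $L=X^\sigma(d-2d')$. This gives $d\le d'$, and by symmetry $d=d'$. Now $N_2\subseteq X^\sigma(2-d)\ne L$, so $N_2=0$. Apply Lemma \ref{lem:count}(i).
\end{proof}

\begin{lemma}\label{lem:grad}
Assume $q^4\ne1$. The following hold for $x$-gradings, and likewise for $y$-gradings.
\begin{enumerate}
\item The homogeneous components of a homomorphism between $\A$-modules with $x$-gradings are homomorphisms.
\item An irreducible $\A$-module has at most one centered $x$-grading.
\item If an $\A$-module has an $x$-grading, then each of its irreducible submodules has an $x$-grading.
\end{enumerate}
\end{lemma}
\begin{proof}
Given an $x$-grading, write $y=y_{-2}+y_0+y_2$ with $y_k$ homogeneous of degree $k$. Then $xy_kx^{-1}=q^ky_k$. Since $q^{-2},1,q^2$ are distinct, $y_k$ is a linear combination of $x^{-1}yx$, $y$, $xyx^{-1}$ whose coefficients depend only on $q$. So each $y_k$ preserves all submodules and commutes with all homomorphisms. As $x$ and the $y_k$ are homogeneous, (i) follows.

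(ii) View the identity as a map between two $x$-gradings. By (i), its nonzero homogeneous components are isomorphisms. Two of them would give a homogeneous automorphism of nonzero degree, which is impossible in finite dimension. So the gradings differ by a shift.

(iii) This is a case of a general fact about graded algebras \cite{GG}; we give the argument. Let $N$ be a factor in a maximal chain of graded submodules, and let $m$ be its top degree. Let $0\ne v\in N$ have lowest component $v_k$. The submodule generated by $v_k$ is graded, so it equals $N$. Hence $rv_k\ne0$ for some monomial $r$ in $x,y_{-2},y_0,y_2$ of degree $m-k$. Then $rv=rv_k$, so $v$ generates $N$. Thus the chain is a composition series whose factors have $x$-gradings. Now use the Jordan--H\"older theorem.
\end{proof}

\section{From $\T$-modules to $\A$-modules}

In this section we prove Theorem \ref{thm:down}. The difficulty is that an $\A$-submodule need not be compatible with the flags. We get around this by putting flags on a space of homomorphisms.

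\medskip
\begin{proof}[Proof of Theorem \ref{thm:down}]
Let $V$ be irreducible and flagged, with flags $F_i$. By Lemma \ref{lem:count}(ii), the gradings $[F_0,F_1]$ and $[F_2,F_3]$ make the restriction tridiagonal.

Let $L$ be an irreducible $\A$-submodule of $V$. By Lemma \ref{lem:grad}(iii), $L$ has a centered $x$-grading $X$ and a centered $y$-grading $Y$. Write $x=\alpha q^X$ on $L$. By Lemma \ref{lem:split} the flags
\[
G_0=X^+,\qquad G_1=X^-,\qquad G_2=Y^+,\qquad G_3=Y^-
\]
are mutually opposite.

Put $H={\rm Hom}_{\A}(L,V)$. By Lemma \ref{lem:grad}(i), the $x$-gradings of $L,V$ induce a grading of $H$, and so do the $y$-gradings. These two gradings of $H$ have the same parity. Their four flags are
\[
H_i(k)=\{\phi\in H\,|\,\phi\,G_i(n)\subseteq F_i(n+k)\text{ for all }n\}\qquad(i\in\Z_4).
\]
For $i\ne j$ and $\phi\in H_i(k)\cap H_j(k')$ we have
\begin{equation}\label{eq:hom}
\phi\,[G_i,G_j]_n\subseteq F_i(n+k)\cap F_j(k'-n).
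\end{equation}
For $k'=2-k$ the right side is zero, so $\phi=0$. By Lemma \ref{lem:count}(i) the flags $H_i$ are therefore mutually opposite. For $k'=-k$, line (\ref{eq:hom}) gives
\[
x_{ij}\,\phi=q^k\,\phi\,q^{[G_i,G_j]}\qquad\qquad(\phi\in[H_i,H_j]_k).
\]
Taking $(i,j)=(0,1)$, we find that $q^k=\alpha$ whenever $[H_0,H_1]_k\ne0$. By Lemma \ref{lem:count}(ii), the set of $k$ with $[H_i,H_j]_k\ne0$ does not depend on $i,j$. Hence $x_{ij}\phi=\alpha\phi\,q^{[G_i,G_j]}$ for all $\phi\in H$ and all generators $x_{ij}$. Taking $\phi$ to be the inclusion map, we obtain $x_{ij}L\subseteq L$. So $L=V$.
\end{proof}

\section{From $\A$-modules to $\T$-modules}

In this section we prove Theorem \ref{thm:up}, and we show that it applies to modules of every diameter.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:up}]
Let $V$ be irreducible and tridiagonal, with gradings $X,Y$. By Lemma \ref{lem:split} the flags
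\begin{equation}\label{eq:flags}
F_0=X^+,\qquad F_1=X^-,\qquad F_2=Y^+,\qquad F_3=Y^-
\end{equation}
are mutually opposite. Put $x_{ij}=q^{[F_i,F_j]}$, so that $x_{01}=x$ and $x_{23}=y$. These two maps are Hessenberg on all four flags. By Lemma \ref{lem:weyl} we get $x\to x_{12}\to y$.

We claim that $B=x_{12}$ is tridiagonal on $X$. The map $B$ preserves $X^-$ and acts on $X^-(n)/X^-(n+2)$ as $q^n$. So
\[
B=x^{-1}+\sum_{m<0}B_m,
\]
where $B_m$ is homogeneous of degree $m$ for $X$. The relation $x\to B$ gives $xB_m=q^{-2}B_mx$. Since also $xB_m=q^mB_mx$, we have $B_m=0$ unless $q^{m+2}=1$. For $\ell=\infty$ this proves the claim.

For $\ell<\infty$, only the degrees $m=-2,\,-2-2\ell,\,-2-4\ell,\ldots$ occur. Consider the relation $B\to y$. The expression $qB_my-q^{-1}yB_m$ involves only the degrees $m-2,m,m+2$. Suppose $m\le-2-2\ell$. Since $2\ell\ge6$, no other term of the relation involves these degrees. Hence $B_my=q^{-2}yB_m$, and so $\ker B_m$ is a submodule. It is nonzero because $B_m$ is nilpotent. Thus $B_m=0$, and the claim is proved.

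Our hypotheses are preserved by the exchange $(x,X)\leftrightarrow(y,Y)$. They are also preserved by replacing $q$ with $q^{-1}$ and negating the indices of $X,Y$. Each of these operations exchanges $x_{12}$ and $x_{30}$. So by the claim, each of $x_{12},x_{30}$ is tridiagonal on each of $X,Y$. Proposition \ref{prop:build} now makes $V$ a flagged $\T$-module. It is irreducible because its restriction is.

Consider any flagged structure on $V$ with the given restriction, and let $F'_i$ be its flags. By Lemma \ref{lem:count}(ii), $[F'_0,F'_1]$ is a centered $x$-grading and $[F'_2,F'_3]$ is a centered $y$-grading. By Lemma \ref{lem:grad}(ii) they equal $X$ and $Y$. So $F'_i=F_i$ for all $i$, and the structure is unique.
\end{proof}

\noindent The next construction is the usual tensor product with a two dimensional evaluation module; compare \cite{NN}.

\begin{proposition}
Assume that $q^4\ne1$ and $\K$ is infinite. For each $d\ge0$ there is an irreducible tridiagonal $\A$-module of diameter $d$ and dimension $2^d$.
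\end{proposition}
\begin{proof}
By induction on $d$ we construct such a module $V$ on which $x,y$ generate ${\rm End}(V)$. For $d=0$ take $x=y=1$. Let $w_+,w_-$ be a basis of $\K^2$. Define $\mathsf Kw_\pm=q^{\pm1}w_\pm$, and let $\mathsf E,\mathsf F$ be the matrix units with $\mathsf Ew_-=w_+$ and $\mathsf Fw_+=w_-$. Given $V$ and $0\ne c\in\K$, define maps on $V\otimes\K^2$ by
\[
x'=x\otimes\mathsf K+cI\otimes\mathsf E,\qquad\qquad y'=y\otimes\mathsf K^{-1}+cI\otimes\mathsf F.
\]
Put $\xi_n=w_-+cq^{-n}(q^{-1}-q)^{-1}w_+$. Define a grading $X'$ by giving $X_n\otimes w_+$ degree $n+1$ and $X_n\otimes\xi_n$ degree $n-1$. Then $x'=q^{X'}$.

The map $y'$ could change the degree by more than 2 only through $y_2\otimes\mathsf K^{-1}$ acting on $X_n\otimes\xi_n$, or $y_{-2}\otimes\mathsf K^{-1}$ acting on $X_n\otimes w_+$. It does not, since $\mathsf K^{-1}\xi_n=q\xi_{n+2}$ and $\mathsf K^{-1}w_+=q^{-1}w_+$. So $y'$ is tridiagonal on $X'$. Exchanging $x\leftrightarrow y$ and $w_+\leftrightarrow w_-$ gives the grading $Y'$. By (\ref{eq:s}) we have a tridiagonal $\A$-module of diameter $d+1$.

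The maps $c^{-1}x'$, $c^{-1}y'$, $c^{-1}x'^2$, $c^{-1}y'^2$ are polynomials in $c^{-1}$, with constant terms
\[
I\otimes\mathsf E,\qquad I\otimes\mathsf F,\qquad(q+q^{-1})\,x\otimes\mathsf E,\qquad(q+q^{-1})\,y\otimes\mathsf F.
\]
These generate ${\rm End}(V\otimes\K^2)$, so some words in them form a basis of that space. The corresponding words in the four maps form a basis for all but finitely many $c$.
\end{proof}

\section{The type of a regular $\T$-module}

In this section we prove Note \ref{note:reg} and Theorem \ref{thm:reg}(i). From here on we allow $\ell=2$.

Let $A$ be a locally finite invertible map whose spectrum lies in $\K$. Write $V_A[\theta]$ for its generalized eigenspaces, and put $V_A[S]=\sum_{\theta\in S}V_A[\theta]$ for a set $S$. Write $A=A_sA_u$, where $A_s$ acts on $V_A[\theta]$ as $\theta$. We call $A_u$ the {\it unipotent part} of $A$. A map that intertwines two such operators also intertwines their unipotent parts. By a {\it string} of $A$ we mean a maximal subset of its spectrum of the form $\{\theta q^{2j}\,|\,j\in J\}$, with $J$ an interval of $\Z$. The strings partition the spectrum.

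\begin{lemma}\label{lem:inv}
Assume that $A\to B$, that $B$ is locally finite, and that $\ker A\ne0$. Then $\ell$ is finite and $\dim V\ge\ell$.
\end{lemma}
\begin{proof}
Pick $0\ne v\in\ker A$. By induction, $AB^nv=(1-q^{-2n})B^{n-1}v$ for $n\ge1$. Let $n$ be minimal such that $B^nv$ lies in the span of $v,\ldots,B^{n-1}v$. Applying $A$ to this dependence gives $q^{2n}=1$.
\end{proof}

\begin{lemma}\label{lem:jordan}
Assume that $\K$ is algebraically closed, $A\to B$, and $A$ is regular. If $\ell=\infty$, assume also that $B$ is locally finite. Then $B$ is regular, its spectrum consists of the inverses of the eigenvalues of $A$, and $B_u=A_u^{-1}$. Moreover $V_A[S]=V_B[S^{-1}]$ for each string $S$ of $A$.
\end{lemma}
\begin{proof}
Put $R=B-A^{-1}$. Then $AR=q^{-2}RA$. So $R$ maps $V_A[\theta]$ into $V_A[q^{-2}\theta]$ and commutes with $A_u$.

Let $0\ne v\in V_A[\theta]$. We claim that $R^nv=0$ for large $n$. For $\ell<\infty$ this holds because the spectrum omits an element of $\theta\langle q^2\rangle$. For $\ell=\infty$, the vector $R^nv$ is the component of $B^nv$ in $V_A[q^{-2n}\theta]$. The vectors $B^nv$ span a finite dimensional space, and the claim follows.

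So the vectors $A^iR^jv$ span a finite dimensional space invariant under $A$ and $R$. On this space $B$ is block triangular, with the same diagonal blocks as $A^{-1}$. Hence $B$ is regular and has the stated spectrum.

Let $m$ be maximal with $R^mv\ne0$. Then $\theta,q^{-2}\theta,\ldots,q^{-2m}\theta$ are distinct and lie in one string $S$. The map $B'=A_uB=A_s^{-1}+A_uR$ satisfies
\[
\prod_{j=0}^m(B'-q^{2j}\theta^{-1}I)\,v=(A_uR)^{m+1}v=0.
\]
So $B'$ is diagonalizable. It commutes with $A_u$, so $B_s=B'$ and $B_u=A_u^{-1}$. The display also gives $V_A[S]\subseteq V_B[S^{-1}]$. Equality holds because both families of subspaces have direct sum $V$.
\end{proof}

\noindent Each generator occurs in the cycle (\ref{eq:eight}). So Note \ref{note:reg} follows from Lemmas \ref{lem:inv} and \ref{lem:jordan}, after extending scalars to $\overline\K$. The next result contains Theorem \ref{thm:reg}(i).

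\begin{proposition}\label{prop:type}
Let $V$ be a regular $\T$-module.
\begin{enumerate}
\item All generators have the same spectrum, and it lies in $\K$. They have the same unipotent part $u$. The map $u$ is a module endomorphism with $u^2=I$.
\item For each string $S$ the space $V[S]=V_{x_{ij}}[S]$ is independent of the generator, and is a submodule.
\item For each string $S$ there is $\varepsilon\in\{1,-1\}$ such that the twist of $V[S]$ by $\varepsilon u$ is standard. If $S$ is finite, then $S=\{\varepsilon q^{d-2n}\,|\,0\le n\le d\}$ with $d\le\ell-2$.
\end{enumerate}
\end{proposition}
\begin{proof}
First assume that $\K$ is algebraically closed. Let $u$ be the unipotent part of $x_{01}$ and let $S$ be one of its strings. Apply Lemma \ref{lem:jordan} around the cycle (\ref{eq:three}). Since this cycle has odd length, we get $u=u^{-1}$ and $V_{x_{01}}[S]=V_{x_{01}}[S^{-1}]$. So $S=S^{-1}$. Applying the lemma along (\ref{eq:eight}) now gives (i) and (ii).

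Suppose $S=\{\theta,q^{-2}\theta,\ldots,q^{-2d}\theta\}$ is finite, so that $d\le\ell-2$. Then $\theta$ is the only element of $S$ whose product with $q^2$ is not in $S$. The corresponding element of $S^{-1}$ is $q^{2d}\theta^{-1}$. Hence $\theta=\pm q^d$. Suppose instead that $S$ is infinite. Then $\ell=\infty$, and $S=S^{-1}$ forces $S=\theta\langle q^2\rangle$ with $\theta^2\in\langle q^2\rangle$. So $\theta=\pm q^n$ for some $n$. In either case (iii) follows.

For arbitrary $\K$, the above applies to $\overline\K\otimes V$ and shows that the spectrum lies in $\K$. So $u$ and the spaces $V[S]$ are defined over $\K$, and the result descends.
\end{proof}

\section{Flags on regular $\T$-modules}

In this section we finish the proof of Theorem \ref{thm:reg}.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:reg}(ii)]
Let $V$ be standard, with $x_{ij}=q^{Z_{ij}}$. Put $F_i=Z_{i-1,i}^-$. By Lemma \ref{lem:conv}(iv) we have $Z_{i,i+1}^+=Z_{i,i+2}^+=F_i$. Since $x_{i,i+2}$ and $x_{i+2,i}$ are inverses, $Z_{i,i+2}^-=Z_{i+2,i}^+=F_{i+2}$. So the $F_i$ are mutually opposite and $Z_{ij}=[F_i,F_j]$. In particular the restriction is balanced.

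Conversely, let $V$ be balanced. Define $F_i$ by (\ref{eq:flags}) and put $x_{ij}=q^{[F_i,F_j]}$. The gradings $[F_i,F_j]$ are short, since $F_i(n)=0$ for $n>\ell-2$. By Lemma \ref{lem:conv}(iii), $x$ and $y$ are Hessenberg on all four flags. By Lemma \ref{lem:weyl},
\[
x\to x_{12}\to y\to x_{30}\to x.
\]
By Lemma \ref{lem:conv}(i),(ii), the maps $x_{12},x_{30}$ are tridiagonal on $X$ and on $Y$. So Proposition \ref{prop:build} makes $V$ a standard $\T$-module.

For uniqueness, suppose $q^Z\to B\to q^{Z'}$, where $Z,Z'$ are short and $Z^-,Z'^+$ are opposite. By Lemma \ref{lem:conv}(i),(ii), the map $B-q^nI$ sends $Z^-(n)\cap Z'^+(-n)$ into $Z^-(n+2)\cap Z'^+(2-n)=0$. Hence $B=q^{[Z^-,Z'^+]}$. In any $\T$-module with restriction $V$, apply this in turn to
\[
x_{01}\to x_{12}\to x_{23},\quad x_{23}\to x_{30}\to x_{01},\quad x_{30}\to x_{02}\to x_{23},\quad x_{01}\to x_{13}\to x_{30}.
\]
It follows that every generator $x_{ij}$ acts as $q^{[F_i,F_j]}$.
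\end{proof}

\begin{lemma}\label{lem:middle}
A balanced $\A$-module $V$ is generated by $\sum_{|n|\le1}X_n$.
\end{lemma}
\begin{proof}
Let $p$ be the parity, and let $Q$ be the quotient of $V$ by the submodule in question. Let $Q_\pm$ be the image of $X^\pm(2+p)$ in $Q$. Then $Q=Q_+\oplus Q_-$, and both summands are submodules since $y$ is tridiagonal on $X$. The projection $V\to Q_+$ kills $X^-(-p)$. For each sign $\tau$ we have $V=X^-(-p)\oplus Y^\tau(2+p)$. So $Q_+$ is the image of both $Y^+(2+p)$ and $Y^-(2+p)$. On these two spaces $y$ has no common eigenvalue, so $Q_+=0$. Similarly $Q_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}(iii)]
Let $\phi:V\to W$ be an $\A$-module homomorphism between regular $\T$-modules. By Proposition \ref{prop:type} we may assume that each of $V,W$ has a single string. The map $\phi$ intertwines the unipotent parts of $x$. So we may twist both modules by these, and then by a common sign. We may therefore assume that $V$ is standard of parity $p$, and that the twist of $W$ by a sign $\varepsilon$ is standard of parity $p'$.

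Suppose $(\varepsilon,p')=(1,p)$. By (\ref{eq:short}), $\phi$ preserves the gradings $X,Y$. So it preserves the four flags, and hence each grading $[F_i,F_j]$. Thus $\phi$ commutes with each $x_{ij}$.

Suppose $(\varepsilon,p')\ne(1,p)$. We show that $\phi=0$. This is clear unless $x$ has a common eigenvalue $q^n=\varepsilon q^m$ on $V$ and $W$. Here $|m|,|n|\le\ell-2$, $n\equiv p$, $m\equiv p'$, and $m\ne n$. Squaring shows that $\ell$ is finite and $n-m=\pm\ell$. So $\varepsilon=q^\ell$ and $p'\equiv p+\ell\pmod 2$. Every eigenvalue of $x$ on $W$ therefore has the form $q^k$ with $k\equiv p \pmod 2$ and $2\le k\le2\ell-2$. Hence $\phi$ kills $X_j$ for $|j|\le1$, and $\phi=0$ by Lemma \ref{lem:middle}.
\end{proof}

\section{The finite dimensional regular $\T$-modules}

In this section we prove Theorem \ref{thm:fd}.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:fd}]
Suppose that $V$ is the restriction of a $\T$-module. This module is regular by Note \ref{note:reg}, and hence unique by Theorem \ref{thm:reg}(iii).

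Let $W$ be an $\A$-submodule. We show that $W$ is a $\T$-submodule. The map $u$ and the projections onto the spaces $V[S]$ are polynomials in $x$, so they preserve $W$. Thus we may assume that $V$ is standard. Then $W$ inherits the gradings $X,Y$, and it is balanced by Lemma \ref{lem:count}(i). By Theorem \ref{thm:reg}(ii), $W$ is the restriction of a standard module. By Theorem \ref{thm:reg}(iii), the inclusion $W\to V$ is a $\T$-module homomorphism, as desired.

It follows that the composition factors of $V$ are irreducible regular $\T$-modules. Each has a single string, so conditions (i), (ii) follow from Proposition \ref{prop:type}.

Conversely, assume (i) and (ii). The map $u$ commutes with $x,y$ and acts as the identity on each composition factor. After twisting by $u$ we may assume that $x,y$ are diagonalizable. By (\ref{eq:s}), $V$ is the direct sum of the submodules $V_x[S]$, so we may assume that $x$ has a single string $S$. By (i) we have $S=S^{-1}$. As in the proof of Proposition \ref{prop:type}, after twisting by a sign we get $S=\{q^{e-2n}\,|\,0\le n\le e\}$ with $e\le\ell-2$.

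The spectrum of a composition factor is a subinterval of $S$ closed under inversion. So it is $\{q^{d-2n}\,|\,0\le n\le d\}$ with $d\le e$ and $d\equiv e\pmod2$. Hence $x=q^X$ and $y=q^Y$ for short gradings $X,Y$ of the same parity. The composition factors inherit these gradings, and are tridiagonal by Lemma \ref{lem:conv}(iii). By Lemma \ref{lem:split}, the intersections $X^\sigma(n)\cap Y^\tau(2-n)$ vanish in each factor. So they vanish in $V$, since a nonzero vector of such an intersection would survive in some factor. By Lemma \ref{lem:count}(i), $V$ is balanced. Now apply Theorem \ref{thm:reg}(ii).
\end{proof}

\section{The quantum torus}

In this section we obtain $\T$-modules from the quantum torus $\mathcal T$. This is the algebra with generators $a^{\pm1},b^{\pm1}$ and the relation $ba=q^2ab$. A homomorphism from the $q$-Onsager algebra to a quantum torus appears in \cite{Goff}. The identity (\ref{eq:prod}) below is of the kind that holds on evaluation modules \cite[Section 9]{IRT}.

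Put $(g_0,g_1,g_2,g_3)=(a,b,a^{-1},b^{-1})$. Then $g_{i+1}g_i=q^2g_ig_{i+1}$ for $i\in\Z_4$, so $\mathcal T$ has an automorphism $\rho$ that sends $g_i\mapsto g_{i+1}$. Fix $0\ne t\in\K$. Put $t_i=t$ for even $i$ and $t_i=t^{-1}$ for odd $i$, and define
\[
z_i=g_i+g_{i-1}-qt_i\,g_{i-1}g_i\qquad\qquad(i\in\Z_4).
\]

\begin{proposition}\label{prop:torus}
There is a surjective algebra homomorphism $\T\to\mathcal T$ that sends $x_{i,i+1}\mapsto z_i$ and $x_{i,i+2}\mapsto g_i$. Moreover
\begin{equation}\label{eq:prod}
z_iz_{i+2}=2+t_i^2-t_i(q^{-1}z_{i+1}+qz_{i+3}).
\end{equation}
\end{proposition}
\begin{proof}
Using $\rho$ and $t\mapsto t^{-1}$, it suffices to make each check for $i=0$. We have
\begin{align*}
z_0&=a+b^{-1}-qt\,b^{-1}a,&z_1&=a+b-qt^{-1}ab,\\
z_2&=a^{-1}+b-qt\,ba^{-1},&z_3&=a^{-1}+b^{-1}-qt^{-1}a^{-1}b^{-1}.
\end{align*}
The relation $a^{-1}\to z_0$ holds since $a(z_0-a)=q^2(z_0-a)a$. The relation $z_0\to b$ holds since $b(z_0-b^{-1})=q^2(z_0-b^{-1})b$. Expand $qz_0z_1-q^{-1}z_1z_0$ over the nine pairs of monomials. Only the pairs $(a,a)$, $(b^{-1},b)$, $(b^{-1}a,ab)$ contribute, and they give $(q-q^{-1})a^2$, $q-q^{-1}$, $-(q-q^{-1})a^2$. So $z_0\to z_1$. Also
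\[
z_0z_2=2+t^2-q^{-1}t(a+b)+ab-qt(a^{-1}+b^{-1})+q^2a^{-1}b^{-1},
\]
which is (\ref{eq:prod}).

By (\ref{eq:prod}), $z_0z_2-z_2z_0=t(q-q^{-1})(z_1-z_3)$. Let $\mathsf L,\mathsf R$ denote left and right multiplication by $z_0$, and put $D=(q\mathsf L-q^{-1}\mathsf R)(q^{-1}\mathsf L-q\mathsf R)$. Then $\Sigma(z_0,z_2)=D(z_0z_2-z_2z_0)$. Since $z_3\to z_0\to z_1$, both $Dz_1$ and $Dz_3$ equal $-(q-q^{-1})^2z_0$. So $\Sigma(z_0,z_2)=0$. Surjectivity is clear.
\end{proof}

\noindent We will use $\mathcal T$-modules spanned by vectors $e_n$ such that $ae_n=q^ne_n$ and $be_n=e_{n-2}$. On these,
\begin{equation}\label{eq:act}
\begin{aligned}
z_0e_n&=q^ne_n+(1-tq^{n+1})e_{n+2},&z_1e_n&=q^ne_n+(1-t^{-1}q^{n-1})e_{n-2},\\
z_2e_n&=q^{-n}e_n+(1-tq^{1-n})e_{n-2},&z_3e_n&=q^{-n}e_n+(1-t^{-1}q^{-n-1})e_{n+2}.
\end{aligned}
\end{equation}

\section{The limits of the correspondence}

In this section we prove Theorem \ref{thm:sharp}.

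\medskip
\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take $t=q^{-1}$. Let $V$ have basis $e_n$, with $n$ even and read modulo $2\ell$ if $\ell$ is finite. The map $a$ has distinct eigenvalues on this basis, and $b$ permutes the basis transitively. So $V$ is irreducible for $\mathcal T$, and hence for $\T$. By (\ref{eq:act}),
\[
xe_n=q^ne_n+(1-q^n)e_{n+2},\qquad\qquad ye_n=q^{-n}e_n+(1-q^{-n})e_{n-2}.
\]
So $x,y$ fix $e_0$, and they preserve the linear form $\lambda$ that sends every $e_n$ to 1. Thus $V=\K e_0\oplus\ker\lambda$ as an $\A$-module.

For finite $\ell$ we have $a^\ell=b^\ell=I$. Each $z_i$ fixes $e_0$, so it is triangular in a suitable ordering of the basis. Its diagonal entries are the $\ell$ distinct powers of $q^2$. So $z_i^\ell=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Take $t=1$, and note that $q^\ell=\pm1$. Let $\K^\ell$ have basis $e_1,e_3,\ldots,e_{2\ell-1}$, with the convention $e_{n-2\ell}=q^\ell e_n$. This is a $\mathcal T$-module on which $a^\ell=b^\ell=q^\ell$. The maps $a,b$ generate $M={\rm Mat}_\ell(\K)$. The quotient $\mathcal T/(a^\ell-q^\ell,\,b^\ell-q^\ell)$ is spanned by $\ell^2$ monomials, so it is isomorphic to $M$. Hence $\rho$ induces an automorphism of $M$, and this sends $z_i\mapsto z_{i+1}$. Extend it to $M\otimes\K\Gamma={\rm Mat}_\ell(\K\Gamma)$ by letting it fix $\Gamma$.

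We first construct the homomorphism. For $s\in\Gamma$, let $b(s)$ be obtained from $b$ by multiplying the entry for $e_1\mapsto e_{2\ell-1}$ by $s$. Then $b(s)a=q^2ab(s)$ and $b(s)^\ell=q^\ell s$. In (\ref{eq:act}) every coefficient that would cross between $e_1$ and $e_{2\ell-1}$ is zero. So replacing $b$ by $b(s)$ does not change any $z_i$. By Proposition \ref{prop:torus}, the assignment
\[
x_{i,i+1}\mapsto z_i,\qquad x_{13}\mapsto b(s),\qquad x_{31}\mapsto b(s)^{-1}
\]
satisfies all defining relations that involve only these generators. Put $a(s)=\rho^{-1}(b(s))$. Applying $\rho^{-1}$, we see that the same holds for
\[
x_{i,i+1}\mapsto z_i,\qquad x_{02}\mapsto a(s),\qquad x_{20}\mapsto a(s)^{-1}.
\]
No defining relation of $\T$ involves both $x_{02}^{\pm1}$ and $x_{13}^{\pm1}$. So for free generators $s_0,s_1$ of $\Gamma$ there is a homomorphism $\T\to M\otimes\K\Gamma$ that sends
\[
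x_{i,i+1}\mapsto z_i,\qquad x_{02}\mapsto a(s_0),\qquad x_{13}\mapsto b(s_1).
\]
Its image contains $s_0^{\pm1}$ and $s_1^{\pm1}$, as one sees by taking $\ell$th powers.

Next we show that $z_0,z_2$ generate $M$; this gives surjectivity. By Burnside's theorem it suffices to show that a nonzero subspace $W\subseteq\overline\K^{\,\ell}$ invariant under $z_0,z_2$ is the whole space. Suppose $\ell\ge3$. By (\ref{eq:prod}),
\[
qz_2z_0-q^{-1}z_0z_2=3(q-q^{-1})-(q^2-q^{-2})z_1,
\]
so $W$ is invariant under $z_1$. By (\ref{eq:act}), the vector $(z_1z_2-I)e_n$ equals $q^{-n}(1-q^{n-1})^2e_{n-2}$ plus a multiple of $e_{n-4}$. So $z_1z_2-I$ is strictly triangular with kernel spanned by $e_1$, and hence $e_1\in W$. Applying $z_0$ repeatedly, we get every $e_n$ in $W$. Suppose $\ell=2$. The eigenlines of $z_0$ are spanned by $e_3$ and $qe_1+e_3$. Those of $z_2$ are spanned by $e_1$ and $e_1+qe_3$. These four lines are distinct, so again $W$ is the whole space.

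Finally we check tridiagonality. Each $z_i$ has the distinct eigenvalues $q,q^3,\ldots,q^{2\ell-1}$. Let $E^i_n\in M$ be its spectral projection for $q^n$, where $1\le n\le2\ell-1$. By (\ref{eq:act}),
\[
E^0_mz_2E^0_n=0\quad(m<n-2),\qquad\qquad E^1_mz_3E^1_n=0\quad(m>n+2).
\]
Applying powers of $\rho$, we get $E^i_mz_{i+2}E^i_n=0$ for all $i$ and $|m-n|>2$. Give the image of $E^i_n$ degree $n-\ell$. Then $q^\ell z_0,\,q^\ell z_2$ satisfy Definition \ref{def:tri} with $d=\ell-1$. Let $\pi$ be the above homomorphism with the image of each generator multiplied by the sign $q^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Since $q^2=-1\ne1$, the characteristic is not 2. Let $V$ have basis $v_0,v_1,v_2,v_3$, and give it the alternating form with $\langle v_i,v_j\rangle=1$ for $0\le i<j\le3$. The Pfaffian is 1, so the form is nondegenerate. Define flags by
\[
F_i(4)=0,\qquad F_i(2)=\K v_i,\qquad F_i(0)=v_i^\perp,\qquad F_i(-2)=V.
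\]
They are mutually opposite. For $v,v',w\in V$ put $P(v,v')w=\langle w,v'\rangle v-\langle w,v\rangle v'$. Then
\[
x_{ij}=q^{[F_i,F_j]}=I-2P(v_i,v_j)/\langle v_i,v_j\rangle .
\]
We have $\langle P(v,v')w,w\rangle=0$ for all $w$. So each $x_{ij}$ is Hessenberg on each $F_k$, and $V$ is a flagged $\T$-module by Proposition \ref{prop:build}.

By bilinearity, a submodule is invariant under every $P(v,v')$. If it contains $w\ne0$, then it contains $w^\perp$, because $P(v,v')w=v$ whenever $v\in w^\perp$ and $\langle w,v'\rangle=1$. It then contains two distinct hyperplanes, so it equals $V$. Thus $V$ is irreducible.

On the other hand $y^2=I$, $xv_0=-v_0$, $yv_0\in F_0(0)$, and $(x-I)F_0(0)\subseteq\K v_0$. So $v_0$ and $yv_0$ span a nonzero proper $\A$-submodule.
\end{proof}

\section{Suggestions for further research}

We close with three questions that our results leave open.

\begin{problem}\rm
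For $3\le\ell<\infty$, parametrize the modules in Theorems \ref{thm:down} and \ref{thm:up} by Drinfel'd polynomials.
\end{problem}

\begin{problem}\rm
For $\ell<\infty$, determine which irreducible $\A$-modules are the restriction of some $\T$-module, and which are the restriction of more than one.
\end{problem}

\begin{problem}\rm
Find generators for the kernel of the homomorphism in Proposition \ref{prop:torus}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BGV} P.~Baseilhac, A.~M.~Gainutdinov and T.~T.~Vu.
Cyclic tridiagonal pairs, higher order Onsager algebras and orthogonal polynomials. arXiv:1607.00606.

\bibitem{FN} D.~Funk-Neubauer. Bidiagonal triples. arXiv:1612.04882.

\bibitem{Goff} O.~Goff. The $q$-Onsager algebra and the quantum torus. arXiv:2304.09326.

\bibitem{GG} R.~Gordon and E.~L.~Green. Graded Artin algebras. {\it J. Algebra} 76 (1982) 111--137.

\bibitem{Ha} B.~Hartwig. The tetrahedron algebra and its finite-dimensional irreducible modules. {\it Linear Algebra Appl.} 422 (2007) 219--235.

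\bibitem{HT} B.~Hartwig and P.~Terwilliger. The tetrahedron algebra, the Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra. {\it J. Algebra} 308 (2007) 840--863.

\bibitem{IRT} T.~Ito, H.~Rosengren and P.~Terwilliger. Evaluation modules for the $q$-tetrahedron algebra. {\it Linear Algebra Appl.} 451 (2014) 107--168.

\bibitem{ITT} T.~Ito, K.~Tanabe and P.~Terwilliger. Some algebra related to $P$- and $Q$-polynomial association schemes. In {\it Codes and Association Schemes}, Amer. Math. Soc., Providence, 2001.

\bibitem{TD} T.~Ito and P.~Terwilliger. Tridiagonal pairs and the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$. {\it Ramanujan J.} 13 (2007) 39--62; arXiv:math/0310042.

\bibitem{NN} T.~Ito and P.~Terwilliger. Two non-nilpotent linear transformations that satisfy the cubic $q$-Serre relations. {\it J. Algebra Appl.} 6 (2007) 477--503; arXiv:math/0508398.

\bibitem{IT} T.~Ito and P.~Terwilliger. The $q$-tetrahedron algebra and its finite dimensional irreducible modules. {\it Comm. Algebra} 35 (2007) 3415--3439; arXiv:math/0602199.

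\bibitem{Miki} K.~Miki. Finite dimensional modules for the $q$-tetrahedron algebra. {\it Osaka J. Math.} 47 (2010) 559--589.

\bibitem{Yang} Y.~Yang. Finite-dimensional irreducible $\square_q$-modules and their Drinfel'd polynomials. arXiv:1706.00518.

\end{thebibliography}

\end{document}
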